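\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{theoremnumb}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nil}{\mathfrak{n}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\UCd}{\mathrm{UC}_{\D}}
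\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\trdeg}{trdeg}

\title[The uniform companion beyond largeness]{The uniform companion for fields with free operators beyond largeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a model complete theory of difference fields of characteristic $0$ keeps a model companion after free operators, in the sense of Moosa and Scanlon, are added to it: this happens precisely when Zariski density is definable in families. No largeness is assumed, the algebra governing the operators may have arbitrary residue fields, and the fields may carry any further structure. We also determine which families of theories share one uniform companion. Finally, we construct a field which is model complete in the language of rings and defines the integers. So model completeness alone does not guarantee even a generic derivation.
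\end{abstract}

\maketitle

\section{Introduction}

Tressl \cite{tressl} proved that every model complete theory of large fields of characteristic $0$ has a model companion after derivations are added, and that one set of axioms, the uniform companion, serves for all these theories. Mohamed \cite{mohamed} carried this over to the free operators of Moosa and Scanlon \cite{ms}. Here one fixes a finite-dimensional algebra $\D$ over a field $k$, and a $\D$-field is a field $K$ with a suitable homomorphism $K\to K\otimes_k\D$. If every residue field of $\D$ is $k$, then reduction modulo the nilradical gives $t\geq 0$ endomorphisms of $K$. Under this assumption, the main theorem of \cite{mohamed} provides a theory $\UCd$ such that $T\cup\UCd$ is the model companion of $T_\D=T\cup\text{``$\D$-fields''}$ for each model complete theory $T$ of \emph{difference large} fields. For $t>0$, the only examples given there are the models of $\mathrm{ACFA}_{0,t}$.

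One would like to drop largeness altogether. We show that this is impossible, and we find the exact condition that replaces it.

Let $\E$ be the quotient of $\D$ by its nilradical. Every $\D$-field has an underlying $\E$-field. This is its associated difference field when the residue fields of $\D$ are all $k$, and is just its underlying field when $\D$ is local. We assume $\D\neq\E$, since otherwise nothing is being added. Let $\L$ be any language containing that of $\E$-fields. We call an $\L$-theory \emph{Zariski bounded} if, in each definable family of subsets of $K^n$, the members that are not Zariski dense lie on hypersurfaces of bounded degree. For such a theory $T$ we write down an axiom scheme $\UCd(T)$, and in Section~\ref{sec-uc} we prove the following.

\begin{theoremnumb}\label{thm-one}
Let $T_0$ be any $\L$-theory of $\E$-fields. Then $(T_0)_\D$ has a model companion if and only if $T_0$ has a model companion $T$ and $T$ is Zariski bounded. In that case:
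\begin{enumerate}[\normalfont (i)]
\item the model companion of $(T_0)_\D$ is $T\cup\UCd(T)$;
\item it is a model completion if and only if $T$ is a model completion of $T_0$ and $\acl(A)$ is field-theoretically algebraic over $A$ for every model $A$ of $T_0$ inside a model of $T$;
\item it eliminates quantifiers if and only if $T$ does and $\acl(A)$ is field-theoretically algebraic over $A$ for every substructure $A$ of a model of $T$.
\end{enumerate}
\end{theoremnumb}

By a \emph{uniform companion} for a family $\T$ of model complete $\L$-theories we mean a single theory $U$ such that $T\cup U$ is the model companion of $T_\D$ for all $T\in\T$. Its existence is governed by a local version of the same condition (Definition~\ref{def-bounded}).

\begin{theoremnumb}\label{thm-two}
A family of model complete $\L$-theories of $\E$-fields has a uniform companion if and only if it is locally Zariski bounded.
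\end{theoremnumb}

In Section~\ref{sec-examples} we check that the model complete theories of difference large fields and of algebraically bounded fields together form such a family. So Theorems~\ref{thm-one} and~\ref{thm-two} contain the main theorem of \cite{mohamed}; see Remark~\ref{rem-inversive} for a qualification concerning its parts (ii) and (iii). We then give examples of neither kind. In particular, real closed $\D$-fields have a model companion when $k=\R$ and $\D$ is $\R\times\C$ or $\R[\varepsilon]/(\varepsilon^2)\times\C$, a case left open in Section~2.1 of \cite{mohamed}. In the other direction, the Witt vectors with their Frobenius are not Zariski bounded.

In Section~\ref{sec-counter} we show that the condition can fail even for pure fields.

\begin{theoremnumb}\label{thm-three}
There is a field of characteristic $0$ whose $\Lring$-theory is model complete and in which $\Z$ is definable. For every $\D\neq\E$ there is a model complete theory $T$ of $\E$-fields such that $T_\D$ has no model companion. Its language is that of $\E$-fields if $k=\Q$, and has one further constant in general.
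\end{theoremnumb}

\begin{remark*}
The closest earlier work without largeness is that of Fornasiero and Terzo on derivations. In \cite{ft} they construct the model companion over any algebraically bounded structure, and our axioms are modelled on their scheme (Wide). In \cite{ft-exp} they observe that a generic derivation detects Zariski density, and deduce that exponential fields have none; Lemma~\ref{lem-obstruction} adapts this idea to free operators. Definability of density is also the hypothesis used by Kruckman, Tran and Walsberg \cite{ktw1} to construct interpolative fusions. Dobrowolski and Le\'on S\'anchez \cite{dls} obtain a uniform companion over large fields for operators with commutation rules, and Gogolok \cite{gogolok} treats many classes of operators in positive characteristic. Our existence results cover neither setting.

The use of curves of genus at least $2$ to build model complete fields which are not large is due to Johnson and Ye \cite{jy-cxf}. Their fields are algebraically bounded, and so do have generic derivations. We know of no earlier model complete field that defines $\Z$.
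\end{remark*}

\textbf{Assumptions.} Rings are commutative with $1$, and fields have characteristic $0$. Thus a field extension is regular exactly when the smaller field is relatively algebraically closed in the larger. The word ``algebraic'' has its field-theoretic meaning, $\overline{M}$ is an algebraic closure of $M$, and $\acl$ and $\dcl$ are taken in the language $\L$.

\section{Preliminaries}\label{sec-prelim}

\subsection{$\D$-fields and their reductions}
Fix a field $k$, a finite-dimensional $k$-algebra $\D$, and a $k$-algebra homomorphism $\pi\colon\D\to k$. A \emph{$\D$-field} is a field $K\supseteq k$ with a $k$-algebra homomorphism $\partial\colon K\to K\otimes_k\D$ such that $(\id\otimes\pi)\circ\partial=\id$. Let $\nil\neq0$ be the nilradical of $\D$ and $\E=\D/\nil$. As $\pi$ factors through $\E$, reducing $\partial$ modulo $\nil$ gives an $\E$-field structure $\sigma\colon K\to K\otimes_k\E$. We say that $\partial$ \emph{lifts} $\sigma$. When $\E=k^{t+1}$, we have $\sigma=(\id,\sigma_1,\dots,\sigma_t)$ for $k$-endomorphisms $\sigma_i$ of $K$.

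Since $\E$ is \'etale over $k$, the quotient map has a $k$-algebra section, and we write $\D=\E\oplus\nil$. Fix a basis $\varepsilon_1,\dots,\varepsilon_m$ of $\nil$ and use it to identify $K\otimes_k\nil$ with $K^m$. Then
\[
\partial=\sigma+\delta,\qquad \delta=(\delta_1,\dots,\delta_m)\colon K\to K^m .
\]
Every $\sigma$ has the \emph{trivial} lifting, with $\delta=0$.

The language $\Lring(\sigma)$ of $\E$-fields consists of the ring operations, constants for $k$, and the coordinates of $\sigma$ in some basis of $\E$. Fix a one-sorted language $\L\supseteq\Lring(\sigma)$ and put $\L(\partial)=\L\cup\{\delta_1,\dots,\delta_m\}$. Other bases of $\D$ only replace the operators by $k$-linear combinations, so this agrees with the set-up of \cite{mohamed}. An \emph{$\L$-field} is an $\L$-structure expanding an $\E$-field, and an \emph{$\L(\partial)$-field} is an $\L$-field with a lifting $\partial$ of $\sigma$. For a theory $T$ of $\L$-fields, $T_\D$ is the theory of $\L(\partial)$-fields satisfying $T$.

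We use without comment that a theory has a model companion if and only if the existentially closed models of its universal part form an elementary class, and that these are then the models of the companion.

\subsection{Zariski bounded theories}
A subset of $K^n$ is \emph{dense} if it lies on no hypersurface, that is, no nonzero polynomial over $K$ vanishes on it. For definable sets this is unaffected by passing to an elementary extension. By compactness, a definable set is dense if and only if, in some elementary extension, it contains a tuple algebraically independent over $K$.

\begin{definition}\label{def-bounded}
Let $\phi(x,y)$ be an $\L$-formula. An integer $d$ \emph{bounds $\phi$ in} an $\L$-field $K$ if every set $\phi(K,b)$ is either dense or lies on a hypersurface of degree at most $d$.

A theory $T$ of $\L$-fields is \emph{Zariski bounded} if for each $\phi$ some $d$ bounds $\phi$ in all models of $T$.

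A \emph{model of a family} $\T$ of theories is a model of one of its members. The family is \emph{locally Zariski bounded} if for each $\phi$ and each model $K$ of $\T$ there are $\theta\in\Th(K)$ and $d$ such that $d$ bounds $\phi$ in all models of $\T$ satisfying $\theta$.
\end{definition}

By compactness, $T$ is Zariski bounded if and only if $\{T\}$ is locally Zariski bounded, and if and only if for each $\phi$ the density of $\phi(K,b)$ is expressed by one formula in all models of $T$.

\section{The uniform companion}\label{sec-uc}

We start with a form of the usual extension lemma; compare Lemma~3.1 of \cite{mohamed}.

\begin{lemma}\label{lem-extend}
Let $M$ be an $\E$-field, $A\subseteq M$ a $k$-subalgebra, and $\partial\colon A\to M\otimes_k\D$ a $k$-algebra homomorphism lifting $\sigma|_A$.
\begin{enumerate}[\normalfont (a)]
\item On any subfield of $M$ containing $A$ and algebraic over it, $\sigma$ has a unique lifting that extends $\partial$.
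\item If $(a_i)$ in $M$ is algebraically independent over $A$ and $b_i\in M^m$, then $\partial$ extends to a lifting of $\sigma$ on $M$ with $\delta a_i=b_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\sigma$ sends nonzero elements to units, and $M\otimes_k\nil$ is nilpotent. So liftings send nonzero elements to units and extend uniquely to fraction fields. If $A$ is a field and $c$ has minimal polynomial $P$ over $A$, then $\sigma(c)$ is a root of $P^\sigma$ at which the derivative is a unit. It lifts to a unique root of $P^\partial$, which proves (a). For (b), enlarge $(a_i)$ to a transcendence basis, extend $\partial$ to the polynomial ring it generates, and apply (a).
\end{proof}

\begin{definition}\label{def-generic}
An $\L(\partial)$-field $K$ is \emph{generic} if, for every $\L(K)$-definable $X\subseteq K^n\times K^{mn}$ whose projection to $K^n$ is dense, there is $a\in K^n$ with $(a,\delta a)\in X$.

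For a family $\T$, the theory $\UCd(\T)$ consists of the axioms for $\L(\partial)$-fields and the following sentences. Suppose $\psi(x,x',y)$ is an $\L$-formula with $|x'|=m|x|$, and $d$ bounds $\exists x'\,\psi$ in all models of $\T$ satisfying the $\L$-sentence $\theta$. Then we include:
\begin{quote}
if $\theta$ holds, then for every $y$ such that $\{x:\exists x'\,\psi(x,x',y)\}$ lies on no hypersurface of degree at most $d$, there is $x$ with $\psi(x,\delta x,y)$.
\end{quote}
We write $\UCd(T)$ for $\UCd(\{T\})$.
\end{definition}

\begin{theorem}\label{thm-generic}
Let $(K,\partial)$ be an $\L(\partial)$-field.
\begin{enumerate}[\normalfont (a)]
\item It has a generic extension $(M,\partial)$ with $K\preceq_\L M$.
\item It is generic if and only if it is existentially closed in every $\L(\partial)$-field extension $(M,\partial)$ with $K\preceq_\L M$.
\end{enumerate}
In particular, if $T$ is model complete, the existentially closed models of $T_\D$ are its generic models.
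\end{theorem}
\begin{proof}
Let $X$ be as in Definition~\ref{def-generic}. In some $M\succeq_\L K$ there is $(a,b)\in X(M)$ with $a$ algebraically independent over $K$. Lemma~\ref{lem-extend} extends $\partial$ to $M$ with $\delta a=b$. This gives the implication from right to left in (b), and iterating along an $\L$-elementary chain gives (a).

Now let $K$ be generic and $M$ as in (b). After naming subterms by new variables, an existential $\L(\partial)(K)$-sentence takes the form $\exists x\,\psi(x,\delta x)$ with $\psi$ an $\L(K)$-formula. Suppose $c$ witnesses it in $M$. Reorder $c$ as $(a,b)$, where $a$ is a transcendence basis of $K(c)/K$. Choose $P_i\in K[U,V]$ with $P_i(a,b_i)=0$ and $P_i'(a,b_i)\neq0$, where $P_i'$ is the derivative in $V$. Let $\chi(u,v,u',v')$ be the conjunction of $\psi(u,v,u',v')$ with the conditions
\[
P_i(u,v_i)=0,\qquad P_i'(u,v_i)\neq0,\qquad P_i^\partial(\sigma u+u',\sigma v_i+v_i')=0
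\]
for all $i$. The last equation is read in $K\otimes_k\D$. Only the coefficients of $P_i$ have $\partial$ applied to them, so $\chi$ is an $\L(K)$-formula. It holds of $(a,b,\delta a,\delta b)$, and hence the set defined by $\exists v\exists v'\chi$ has dense projection to the $u$-coordinates. By genericity there are $a_0,b_0,b'$ in $K$ with $\chi(a_0,b_0,\delta a_0,b')$.

Both $\sigma b_{0i}+b_i'$ and $\partial b_{0i}$ are roots of $P_i^\partial(\partial a_0,V)$. They agree modulo nilpotents, and the derivative at either reduces to the unit $\sigma(P_i'(a_0,b_{0i}))$. So they are equal. Thus $b'=\delta b_0$, and $(a_0,b_0)$ is a witness in $K$.
\end{proof}

For the converse direction of our criterion we need to recognise sets that are not dense. Fix $\varepsilon\in\nil$ with $\varepsilon\neq0$ and $\varepsilon^2=0$. Given an $\L$-formula $\phi(x,y)$ with $|x|=n$, let $\phi^*(y)$ be the $\L(\partial)$-formula
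\[
\forall z\,\exists x\,\Bigl(\phi(x,y)\wedge\bigwedge_{i=1}^n\bigl(x_i\neq0\wedge\partial x_i=\sigma(x_i)(1+\sigma(z_i)\varepsilon)\bigr)\Bigr).
\]

\begin{lemma}\label{lem-obstruction}
\begin{enumerate}[\normalfont (a)]
\item If $(K,\partial)$ is generic and $\phi(K,b)$ is dense, then $K\models\phi^*(b)$.
\item If $K$ is an $\L$-field and $\phi(K,b)$ is not dense, then there is a generic $(M,\partial)$ with $K\preceq_\L M$ and $M\models\neg\phi^*(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equations in $\phi^*$ prescribe $\delta x$ as an $\L$-definable function of $x$ and $z$, so (a) is an instance of genericity.

For (b), pass to an elementary extension so that $K$ contains $\Q$-linearly independent elements $\mu_1,\dots,\mu_n$. Give $K$ the trivial lifting and take $M$ from Theorem~\ref{thm-generic}(a). Suppose $a\in M^n$ is a witness for $z=\mu$. Since $\phi(K,b)$ is not dense, $a$ is a zero of a nonzero polynomial $P=\sum p_\alpha x^\alpha$ over $K$. Take $P$ with as few monomials as possible. There are at least two, as all $a_i\neq0$. We have $\partial(p_\alpha a^\alpha)=\sigma(p_\alpha a^\alpha)(1+\sigma(\alpha\cdot\mu)\varepsilon)$, so
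\[
0=\partial(P(a))=\sigma\Bigl(\sum_\alpha(\alpha\cdot\mu)p_\alpha a^\alpha\Bigr)\varepsilon .
\]
As $\sigma$ sends nonzero elements to units, the sum is $0$. The elements $\alpha\cdot\mu$ are distinct, so subtracting a suitable multiple of $P$ leaves a nonzero relation with fewer monomials. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Suppose $\T$ is locally Zariski bounded and $T\in\T$. Then a model of $T_\D$ satisfies $\UCd(\T)$ exactly when it is generic. By Theorem~\ref{thm-generic}, $T\cup\UCd(\T)$ is the model companion of $T_\D$.

Conversely, let $U$ be a uniform companion. By Theorem~\ref{thm-generic}, an $\L(\partial)$-field which is a model of $\T$ satisfies $U$ exactly when it is generic. Suppose local boundedness fails for $\phi$ at $K$. For each $\theta\in\Th(K)$ and $d\in\N$, choose a model $M_{\theta,d}$ of $\T$ satisfying $\theta$, and $b_{\theta,d}$ such that $\phi(M_{\theta,d},b_{\theta,d})$ is not dense but lies on no hypersurface of degree at most $d$. By Lemma~\ref{lem-obstruction}(b) we may assume that $M_{\theta,d}$ carries a generic lifting for which $\phi^*(b_{\theta,d})$ fails.

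Take an ultraproduct $(M,\partial,b)$ along an ultrafilter containing all the sets $\{(\theta',d'):\theta'\vdash\theta,\ d'\geq d\}$. Then $M\equiv_\L K$ and $M\models U$, so $M$ is generic. But $\phi(M,b)$ is dense and $\phi^*(b)$ fails, contrary to Lemma~\ref{lem-obstruction}(a).
\end{proof}

Parts (ii) and (iii) of Theorem~\ref{thm-one} need an amalgamation lemma. More general statements of this kind are in \cite{ktw2}; we include the short proof.

\begin{lemma}\label{lem-disjoint}
Let $M$ and $M'$ be $\L$-fields, elementarily equivalent over a common substructure $B=\acl(B)$. Then they embed elementarily over $B$ into one $\L$-field in which they are linearly disjoint over $B$.
\end{lemma}
\begin{proof}
Work in a monster model $\mathfrak{C}$ containing both. Let $a$ be a finite tuple from $M$ and $I\subseteq\mathfrak{C}[x]$ the ideal of polynomials vanishing on all realisations of $\tp(a/B)$. It is invariant under $\mathrm{Aut}(\mathfrak{C}/B)$, so its field of definition lies in $\dcl(B)=B$. Hence $I$ is generated by the ideal of $a$ over $B$. It is prime, because $B(a)/B$ is regular. So for any finitely many polynomials outside $I$, some realisation of $\tp(a/B)$ is a zero of none of them. By compactness there is a realisation $a'$ whose ideal over $M'$ is $I\cap M'[x]$; that is, $B[a']$ and $M'$ are linearly disjoint over $B$. A second use of compactness gives the same for an enumeration of $M$.
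\end{proof}

\begin{theorem}\label{thm-complete}
Let $T$ be model complete and Zariski bounded, and put $T^+=T\cup\UCd(T)$. Let $A$ be a substructure of a model $M_0$ of $T_\D$. Then $T^+\cup\diag(A)$ is complete if and only if $T\cup\diag(A{\restriction}\L)$ is complete and $\acl(A)$, computed in $M_0$, is algebraic over $A$.
\end{theorem}
\begin{proof}
Assume the two conditions, and let $M,M'\models T^+$ contain $A$. The identity on $A$ extends to an $\L$-elementary bijection between the copies of $\acl(A)$ in $M$ and $M'$. These are $\E$-fields algebraic over $A$. By Lemma~\ref{lem-extend}(a) they are closed under $\delta$, and the bijection preserves $\delta$. Identify them with a single $B$, and let $M^*$ be given by Lemma~\ref{lem-disjoint}. The liftings on $M$ and $M'$ define one on the subring $M\otimes_BM'$ of $M^*$. Extend it to $M^*$, and then extend $M^*$ to a model of $T^+$. As $T^+$ is model complete, $M\equiv_AM'$ in $\L(\partial)$.

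Conversely, assume $T^+\cup\diag(A)$ is complete. By Lemma~\ref{lem-extend} and Theorem~\ref{thm-generic}(a), each model of $T\cup\diag(A{\restriction}\L)$ has an elementary extension that expands to a model of $T^+\cup\diag(A)$. So the former theory is complete. Suppose $b\in M_0$ is transcendental over $A$ and satisfies an $\L(A)$-formula $\phi(x)$ with finitely many solutions. For each $r\in\N$, Lemma~\ref{lem-extend}(b) lets us choose the expansion with $\delta_1b=r$. By completeness, one model satisfies $\exists x\,(\phi(x)\wedge\delta_1x=r)$ for all $r$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
Suppose first that $T_0$ has a model companion $T$. Liftings extend along all extensions of $\E$-fields, so $T_\D$ and $(T_0)_\D$ have the same universal part. By Theorem~\ref{thm-two} and its proof, applied to $\{T\}$, they have a model companion exactly when $T$ is Zariski bounded, and it is then $T\cup\UCd(T)$. Parts (ii) and (iii) follow from Theorem~\ref{thm-complete}, since every substructure of an $\L$-field carries the trivial lifting.

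It remains to show that if $(T_0)_\D$ has a model companion $T^+$, then so does $T_0$. Let $\mathcal{K}$ be the class of existentially closed models of the universal part of $T_0$. If $M\models T^+$, then $\partial$ extends to every model of $T_0$ containing $M{\restriction}\L$, so $M{\restriction}\L\in\mathcal{K}$. Every member of $\mathcal{K}$ embeds in such a reduct, by way of the trivial lifting. Also, an existentially closed substructure of a member of $\mathcal{K}$ is in $\mathcal{K}$, by existential amalgamation. So $\mathcal{K}$ is the class of existentially closed substructures of reducts of models of $T^+$. It is therefore closed under ultraproducts and elementary substructures, and so is elementary.
\end{proof}

\section{Examples of Zariski bounded theories}\label{sec-examples}

A collection of closed subsets of $\A^n$, over varying fields, is \emph{bounded} if its members are defined by polynomials of bounded degree. We use the standard uniform bounds for polynomial ideals \cite{vdds}. They show that the members of a bounded collection have boundedly many irreducible components, and that boundedness is preserved by taking components, singular loci, and closures of images under linear maps.

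\subsection{Difference large and algebraically bounded fields}
Let $(K,\sigma_1,\dots,\sigma_t)$ be a field with $t$ endomorphisms. For $S\subseteq\A^{n(t+1)}$, let $S^\sharp$ be the set of points of $S$ of the form $(a,\sigma_1a,\dots,\sigma_ta)$ with $a\in K^n$. Let $W\subseteq\A^{n(t+1)}$ be closed and $K$-irreducible, and let $X_0,\dots,X_t$ be the closures of its projections to $\A^n$. Call $W$ \emph{balanced} if $X_i=X_0^{\sigma_i}$ for all $i$. In these terms, $K$ is \emph{difference large} in the sense of \cite{mohamed} if it is large and $W^\sharp$ is Zariski dense in $W$ whenever $W$ is balanced and has a smooth $K$-point. For $t=0$ this is largeness. Below, $C$ is any set of constants.

\begin{lemma}\label{lem-unbalanced}
If $W$ is not balanced, then $W^\sharp$ lies in a proper closed subset of $W$, bounded in terms of the degrees defining $W$.
\end{lemma}
\begin{proof}
If $X_i\not\subseteq X_0^{\sigma_i}$, intersect $W$ with the preimage of $X_0^{\sigma_i}$ under the $i$th projection. If $X_0^{\sigma_i}\not\subseteq X_i$, take $g$ of bounded degree vanishing on $X_i$ but not on $X_0^{\sigma_i}$. Write $g=\sum c_\lambda g_\lambda^{\sigma_i}$, with the $c_\lambda\in K$ linearly independent over $\sigma_i(K)$ and $\deg g_\lambda\leq\deg g$. Then $g(\sigma_ia)=0$ forces $g_\lambda(a)=0$ for all $\lambda$, and some $g_\lambda$ does not vanish on $X_0$.
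\end{proof}

\begin{lemma}\label{lem-large}
Let $\E=k^{t+1}$ and $\L=\Lring(\sigma)(C)$.
\begin{enumerate}[\normalfont (a)]
\item For each existential formula $\phi(x,y)$, the Zariski closures of the sets $\phi(K,b)$, with $K$ difference large, form a bounded collection.
\item Let $K$ be difference large and model complete. If $A\subseteq K$ is a subfield containing the constants and $\sigma_i(A)=A$ for all $i$, then $\acl(A)$ is algebraic over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By adding variables, an existential formula defines a coordinate projection of some $W^\sharp$, with $W$ closed and bounded in terms of the formula.

(a) We bound the closure of $W^\sharp$ by induction on $\dim W$, and may assume $W$ is $K$-irreducible. If $W$ is not balanced, apply Lemma~\ref{lem-unbalanced}. If $W$ has no smooth $K$-point, pass to its singular locus. Otherwise the closure is $W$.

(b) Let $A'$ be the relative algebraic closure of $A$ in $K$; it contains $\sigma_i(A')$ and is algebraic over it. Let $b\notin A'$ satisfy some formula over $A$, which we may take to be existential. Then $b$ is the first coordinate of a point $(a,\sigma_1a,\dots,\sigma_ta)$ of the corresponding $W$. Let $W_0$ be the locus of this point over $A'$. It is geometrically irreducible, since $K/A'$ is regular, and the point is smooth on it. It is balanced, since $\trdeg(\sigma_ia/A')=\trdeg(a/A')$. So $W_0^\sharp$ is dense in $W_0$. The first coordinate is nonconstant on $W_0$, so the formula has infinitely many solutions.
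\end{proof}

An $\L$-field $K$ is \emph{algebraically bounded} if $\acl(K\cup A)$ is algebraic over $K(A)$ for every subset $A$ of every elementary extension; see \cite{jy-geo}. The quotients of differences in the next proof also come from \cite{jy-geo}.

\begin{proposition}\label{prop-families}
The following families are locally Zariski bounded:
\begin{enumerate}[\normalfont (1)]
\item for any $\L$, the model complete theories of algebraically bounded $\L$-fields;
\item for $\E=k^{t+1}$ and $\L=\Lring(\sigma)(C)$, the model complete theories of difference large fields;
\item for the same $\E$ and $\L$, the union of these two families.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Call $X\subseteq K$ \emph{big} if every element of $K$ equals $(v-v')/(u-u')$ for some $u\neq u'$ and $v,v'$ in $X$. Big sets are infinite. If $K$ is algebraically bounded, then infinite definable sets are big. Otherwise some map $(u,v)\mapsto v-cu$ is injective on $X^2$, and in an elementary extension two algebraically independent elements of $X$ are definable over $K$ and a single element.

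Given $\phi(x_1,\dots,x_n,y)$, let $\beta(y)$ say ``for a big set of $x_1$, \dots, for a big set of $x_n$, $\phi$ holds''. In every $\L$-field, $\beta(b)$ implies that $\phi(x,b)$ defines a dense set. In an algebraically bounded $K$ and its elementary extensions the converse holds: take an algebraically independent solution $a$, and use $a_i\notin\acl(Kba_1\dots a_{i-1})$ for $i=n,\dots,1$ in turn. By compactness, for some $d$, the field $K$ satisfies the sentence $\theta$ saying that for all $y$, either $\beta(y)$ holds or $\phi(x,y)$ defines a subset of a hypersurface of degree at most $d$. Then $d$ bounds $\phi$ in \emph{every} $\L$-field satisfying $\theta$.

(2) Let $\theta$ say that $\phi$ is equivalent to a suitable existential formula, and use Lemma~\ref{lem-large}(a).

(3) If $t=0$, the second family is contained in the first by Lemma~\ref{lem-large}(b). Let $t>0$. At an algebraically bounded model, the sentence from (1) still works. In such a model the fixed field of $\sigma_1$ is big, so $\sigma_1=\id$, whereas $\sigma_1\neq\id$ in a difference large field. So at a difference large model we add ``$\sigma_1\neq\id$'' to the sentence from (2).
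\end{proof}

\begin{remark}\label{rem-inversive}
Extensions by definitions do not affect Zariski boundedness or $\acl$. So we recover part (i) of Theorem~1 of \cite{mohamed}. By Lemma~\ref{lem-large}(b) we also recover parts (ii) and (iii) when $t=0$, or when the endomorphisms of the structures $A$ in question are surjective. The version of \cite{mohamed} cited here states them without such a hypothesis, but one is needed. Indeed, $\mathrm{ACFA}_0$ is the model completion of the theory of algebraically closed fields with an endomorphism \cite{ch}. If $A$ is such a field and $a\in A\setminus\sigma_1(A)$, then $\sigma_1^{-1}(a)$ is definable over $A$ and transcendental over it. By Theorem~\ref{thm-one}(ii) there is no model completion once a derivation is added.
\end{remark}

\subsection{Further examples}

\begin{example}\label{ex-galois}
Let $K\supseteq k$ be a large field, model complete in $\Lring(C)$. Let $K'\neq K$ be a Galois extension of degree $r$, and let $\sigma_1,\dots,\sigma_t$ generate its Galois group. After naming a basis, $(K',\sigma_1,\dots,\sigma_t)$ is model complete. Its definable subsets of $(K')^n$ are the images of definable subsets of $K^{rn}$ under a fixed linear map. By Lemma~\ref{lem-large}(a) for $K$, the Zariski closures in any definable family are bounded. So Theorem~\ref{thm-one} applies, for instance, to $\C$ with complex conjugation, and to a finite unramified extension of $\Q_p$ with its Frobenius. These structures are not algebraically bounded, as they define a proper infinite subfield. Nor are they difference large, as $\sigma_1$ has finite order.
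\end{example}

The next example has residue fields larger than $k$. Its axioms are of the kind used for interpolative fusions in \cite{ktw1}.

\begin{proposition}\label{prop-rcf}
Let $k$ be real closed and $\E=k\times k(\sqrt{-1})^t$. Then $T_0=\RCF\cup\text{``$\E$-fields''}$ has a Zariski bounded model companion. Hence $\RCF\cup\text{``$\D$-fields''}$ has a model companion.
\end{proposition}
\begin{proof}
A model of $T_0$ amounts to a real closed field $R$ together with $k(\sqrt{-1})$-endomorphisms $\sigma_1,\dots,\sigma_t$ of $\Omega=R(\sqrt{-1})$. Let $T\supseteq T_0$ say that the $\sigma_i$ are surjective, and that $S^\sharp\neq\emptyset$ whenever $S\subseteq\Omega^{n(t+1)}$ is semialgebraic with irreducible, balanced Zariski closure $W$ over $\Omega$. This is first order, because these closures are bounded in families by Example~\ref{ex-galois}.

Given $R\models T_0$ and such an $S$, let $R'\succeq R$ be an $|R|^+$-saturated real closed field. Then $S(R')$ contains a point $(a_0,\dots,a_t)$ generic in $W$ over $\Omega$. As $W$ is balanced, $\sigma_i$ extends to $\Omega(a_0)$ by $a_0\mapsto a_i$, and then to an automorphism of $R'(\sqrt{-1})$. So existentially closed models of $T_0$ satisfy $T$.

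Conversely, let $R\models T$. An existential sentence over $R$ says that $S^\sharp\neq\emptyset$ for some semialgebraic $S$. Suppose it has a witness in an extension $R'\models T_0$, with locus $W$ over $\Omega$. Then $W$ is balanced because the $\sigma_i$ are surjective, and $S\cap W(\Omega)$ is Zariski dense in $W$ because $R\preceq R'$ as fields. So there is a witness in $R$. Thus $T$ is the model companion.

Each formula therefore defines projections of sets $S^\sharp$, with $S$ in a semialgebraic family. We bound the closure of $S^\sharp$ by induction on the dimension of the closure $W$ of $S$. Intersecting $S$ with components, we may assume $W$ is irreducible. If $W$ is balanced, the axioms applied to the nonempty Zariski open subsets of $S$ show that $S^\sharp$ is dense in $W$. Otherwise Lemma~\ref{lem-unbalanced} lowers the dimension. Finally, a subset of $R^n$ on a hypersurface over $\Omega$ lies on one over $R$ of no larger degree. So $T$ is Zariski bounded, and Theorem~\ref{thm-one} gives the last claim.
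\end{proof}

Largeness of the underlying field is not enough when $t>0$.

\begin{proposition}\label{prop-witt}
Let $K$ be the fraction field of the Witt vectors over $\overline{\mathbb{F}}_p$, and $\sigma_1$ its Frobenius. Then $\Th(K,\sigma_1)$ is not Zariski bounded.
\end{proposition}
\begin{proof}
Consider the definable family
\[
X_r=\Bigl\{(x,y):\sigma_1x=x+1,\ \ y=1+p\,\frac{x+r}{x}\,\sigma_1y\Bigr\},
\]
and let $r$ be a positive integer. The solutions of $\sigma_1x=x+1$ form a coset of $\Q_p$, and none has positive valuation. Hence $(x+r)/x$ is a unit, and for each such $x$ the second equation has at most one solution.

Put $B=X(X+1)\cdots(X+r-1)$, and let $P\in\Q[X]$ be the polynomial of degree $r$ with $P(X)-pP(X+1)=B(X)$. Then $y=P(x)/B(x)$ is that solution. We have $P(-j)=pP(1-j)$ for $0\leq j<r$, so the $r+1$ values $P(1),P(0),\dots,P(1-r)$ are all zero or all nonzero. They are nonzero, as $\deg P=r$, and so $P$ and $B$ are coprime. Thus $X_r$ is an infinite subset of an irreducible curve of degree $r+1$, and lies on no curve of smaller degree.
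\end{proof}

This field is henselian, hence large, and its theory is model complete in $\Lring(\sigma)$. Indeed, by \cite{bms} an extension of models, as valued difference fields, is elementary when the extensions of residue fields and value groups are, and here that is automatic. The valuation ring $\mathcal{O}$ is defined by ``$1+px^\ell$ is an $\ell$th power'' for a prime $\ell\neq p$, and its complement by $1/(px)\in\mathcal{O}$; both are existential.

\section{A model complete field that defines the integers}\label{sec-counter}

Theorem~\ref{thm-three} will follow from a more flexible statement.

\begin{theorem}\label{thm-coding}
Let $F$ be a field and $\tau\in F$. Suppose that either $F$ is formally real and $\tau=-1$, or $F=F'(\tau)$ with $\tau$ transcendental over $F'$. For every $Z\subseteq F$ there is a field $K\supseteq F$ whose $\Lring(\tau)$-theory is model complete and in which $Z$ is definable.
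\end{theorem}

We attach to each formula $\phi$ a family of varieties, and arrange that the member indexed by $c$ has a $K$-point exactly when $\phi(c)$ holds. The apparent circularity is broken by building these varieties from curves with more moduli than $\phi$ has variables: the witnesses needed by $\phi$ then create no points on them. The moduli are in turn made definable as the coordinates of the only $K$-point of a variety over $\Q(\tau)$.

\subsection{Points on hyperelliptic curves}
In this section the polynomials $f,g,h$, with or without decorations, are separable of even degree at least $6$. Let $\Gamma_h$ be the smooth projective curve $y^2=h(x)$. If $\deg h=d$, it has genus $d/2-1\geq2$, and its regular $1$-forms are $a(x)\,dx/y$ with $\deg a\leq d/2-2$. An isomorphism $\Gamma_h\to\Gamma_{h'}$ induces a M\"obius transformation in $x$ taking the roots of $h$ to those of $h'$. For $h\in M[X]$ put
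\[
P_h(M)=\{x\in M: h(x)\text{ is a nonzero square in }M\}.
\]

\begin{fact}[de Franchis--Severi; see \cite{kani}]\label{fact-dfs}
Over an algebraically closed field, a smooth projective curve has nonconstant morphisms to only finitely many curves of genus at least $2$, up to isomorphism, and only finitely many to each.
\end{fact}

\begin{lemma}\label{lem-rigid}
Let $V$ be a smooth projective geometrically integral curve over $A$. Let $V\to\Gamma_h$ be a nonconstant morphism over an extension $M$ of $A$. Then the coefficients of $h$ have transcendence degree at most $4$ over $A$. If $h\in A[X]$, the field of definition of the morphism is algebraic over $A$.
\end{lemma}
\begin{proof}
Conjugate by $\mathrm{Aut}(\overline{M}/A)$. By Fact~\ref{fact-dfs}, each cross-ratio of four roots of $h$ has finitely many conjugates, and so is algebraic over $A$. Hence the coefficients of $h$ are algebraic over $A$, three roots, and the leading coefficient. If $h\in A[X]$, the morphism itself has finitely many conjugates.
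\end{proof}

If $M/A$ and $B/A$ are regular, we write $MB$ for the fraction field of $M\otimes_AB$. It is regular over both $M$ and $B$.

\begin{lemma}\label{lem-amalgam}
Let $M/A$ and $B/A$ be regular with $\trdeg(B/A)\leq1$, and let $h\in M[X]$.
\begin{enumerate}[\normalfont (a)]
\item If $h\in A[X]$, then $P_h(MB)=P_h(M)\cup P_h(B)$.
\item If the coefficients of $h$ have transcendence degree more than $4$ over $A$, then $P_h(MB)=P_h(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point of $\Gamma_h(MB)\setminus\Gamma_h(M)$ is rational over $M(V)$ for some curve $V$ with $A(V)\subseteq B$. It is thus a nonconstant morphism $V\to\Gamma_h$ over $M$. By Lemma~\ref{lem-rigid} this is impossible in case (b). In case (a) the morphism is defined over $\overline{A}\cap M=A$, so the point is $B$-rational.
\end{proof}

The next lemma lets us add prescribed points and no others. Its last step is the classical argument of Castelnuovo and de Franchis.

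\begin{lemma}\label{lem-cover}
Let $h_1,\dots,h_r\in M[X]$ have the same degree $d$, let $\gamma_1,\dots,\gamma_r\in M$, and let $z=(z_0,\dots,z_{e-1})$ be indeterminates with $e\geq3$. Put
\[
x_s=\gamma_s+\sum_{l<e}z_ls^l,\qquad y_s=\sqrt{h_s(x_s)},\qquad M'=M(z,y_1,\dots,y_r).
\]
Then $M'/M$ is regular. If $h\in M[X]$ and $x\in P_h(M')\setminus M$, then for some $s$ there is a nonconstant morphism $\Gamma_{h_s}\to\Gamma_h$ over $\overline{M}$ sending $(x_s,y_s)$ to a point with first coordinate $x$.
\end{lemma}
\begin{proof}
Any three of the $dx_s$ are linearly independent, by the Vandermonde determinant. So the $h_s(x_s)$ are squarefree and pairwise coprime in $\overline{M}[z]$. By Kummer theory, $\overline{M}M'/\overline{M}(z)$ is Galois with group $G=\{\pm1\}^r$. Hence $M'/M$ is regular, and we may assume $M=\overline{M}$. For a root $\alpha$ of $h_s$, call $\{x_s=\alpha\}\subseteq\A^e$ an \emph{$s$-hyperplane}.

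We first describe the regular $1$-forms on a smooth projective model of $M'/M$. The group $G$ acts on them, and an eigenvector has the form $\eta/y_S$, where $S\subseteq\{1,\dots,r\}$, $y_S=\prod_{s\in S}y_s$, and $\eta$ is a rational $1$-form on $\A^e$. It is regular at the generic point of each divisor on the normalisation of $\mathbb{P}^e$ in $M'$. This has two consequences.

(1) \emph{The coefficients of $\eta$ are polynomials, and $\eta$ pulls back to zero on each $s$-hyperplane with $s\in S$.} Over the complement of the hyperplanes in $\A^e$, the cover is \'etale and $y_S$ is a unit. Given an $s$-hyperplane, choose affine coordinates $w_0,\dots,w_{e-1}$ in which it is $w_0=0$. Over a general point of it, $w=\sqrt{w_0},w_1,\dots,w_{e-1}$ are formal coordinates on the cover, and
\[
\eta=\sum_l\eta_l\,dw_l=2w\eta_0\,dw+\sum_{l>0}\eta_l\,dw_l .
\]
Each $\eta_l$ has even order in $w$, while $y_S$ has order $1$ if $s\in S$ and order $0$ otherwise. The claim follows.

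(2) \emph{The coefficients of $\eta$ have degree less than $d|S|/2$.} As $d$ is even, the cover is unramified along the hyperplane at infinity. Constant vector fields vanish along that hyperplane, and hence so does each coefficient of $\eta$ divided by $y_S$.

If $S=\emptyset$, then $\eta=0$ by (2). Suppose $|S|\geq2$, and let $H$ be an $s$-hyperplane with $s\in S$. For $s'\in S\setminus\{s\}$ and an $s'$-hyperplane $H'$, the directions of $H$ and $H'$ span $M^e$. So by (1) all coefficients of $\eta$ vanish on $H\cap H'$. These intersections are $d(|S|-1)\geq d|S|/2$ distinct hyperplanes of $H$, so by (2) the coefficients vanish on $H$. There are $d|S|$ choices of $H$, and hence $\eta=0$. Finally let $S=\{s\}$. If $v\in M^e$ and $dx_s(v)=0$, then $h_s(x_s)$ divides $\eta(v)$ by (1), so $\eta(v)=0$ by (2). Thus $\eta=a\,dx_s$ with $a\in M[z]$. If $\eta/y_s$ is closed, then $da\wedge dx_s=0$, so $a\in M[x_s]$.

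Now let $y^2=h(x)$ with $x,y\in M'$ and $x\notin M$. The forms $\omega=dx/y$ and $x\omega$ are pulled back from $\Gamma_h$, so they are regular and closed. Their eigencomponents are then regular and closed too. Therefore
\[
\omega=\sum_sa_s\frac{dx_s}{y_s},\qquad x\omega=\sum_sb_s\frac{dx_s}{y_s},\qquad a_s,b_s\in M[x_s].
\]
Separating the characters of $G$ in $\omega\wedge x\omega=0$ gives $a_sb_{s'}=a_{s'}b_s$ for all $s,s'$. Choose $s$ with $a_s\neq0$. Then $x\omega=(b_s/a_s)\omega$, so $x\in M(x_s)$. Hence $\omega\wedge dx_s=0$, and separating characters again gives $a_{s'}=0$ for $s'\neq s$. So $dx/y=a_s\,dx_s/y_s$, and $y\in M(x_s,y_s)$.
\end{proof}

\subsection{The base field}
Fix $F$, $\tau$ and $Z$ as in Theorem~\ref{thm-coding}. Choose an infinite set $\mathcal{G}$ of positive definite sextics over $\Q$ such that the curves $\Gamma_g$ are pairwise non-isomorphic over $\overline{\Q}$, and no nontrivial M\"obius transformation permutes the roots of any $g\in\mathcal{G}$. This is possible because positive definite sextics are Zariski dense among all sextics, while the sextics with such a symmetry, and those in any one isomorphism class, lie in proper closed subsets.

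For $g\in\mathcal{G}$ we have $P_{\tau g}(F)=\emptyset$. This is clear when $F$ is formally real and $\tau=-1$. In the other case, $x\in P_{\tau g}(F)$ gives a point of $\Gamma_g$ over the rational function field $F'(\sqrt{\tau})$. So $x\in F'$, and then $\tau g(x)$ is not a nonzero square in $F$.

Enumerate all $\Lring(\tau)$-formulas, written using $\neg,\wedge,\exists$, as $\phi_1,\phi_2,\dots$. Let $n_j$ be the number of free variables of $\phi_j$, and $N_j$ the total number of variables in $\phi_1,\dots,\phi_j$. Set $n_0=1$, $N_0=0$, and
\[
d_j=2N_j+6,\qquad e_j=(2n_j+5)(d_j+1).
\]

For a list $\mathbf{h}=(h_1,\dots,h_{2e-1})$ over $M$, define
\[
Q_{\mathbf{h}}(M)=\{q\in M[X]:\deg q<e,\ q(s)\in P_{h_s}(M)\text{ for }s=1,\dots,2e-1\}.
\]
The coefficients of $q$ are $\Q$-linear combinations of any $e$ of its values $q(s)$. So:
\begin{equation}\label{eq-majority}
\text{if each $q(s)$ lies in one of two given subfields, then $q$ is over one of them.}\tag{$*$}
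\end{equation}

For each $j\geq0$ choose a list $\mathbf{g}_j=(g_{j,1},\dots,g_{j,2e_j-1})$ from $\tau\mathcal{G}$, never using a polynomial twice. Put $F_0=F$. Given $F_j$, let $p_j$ be a polynomial of degree $e_j-1$ whose coefficients are new indeterminates, and put
\[
F_{j+1}=F_j\Bigl(\text{coefficients of }p_j,\ \sqrt{g_{j,s}(p_j(s))}:1\leq s\leq2e_j-1\Bigr).
\]
This is an extension of the kind in Lemma~\ref{lem-cover}. Cut the $e_j$ coefficients of $p_j$ into $2n_j+5$ consecutive blocks. Use these as the coefficients of polynomials of degree $d_j$, forming a list $\mathbf{f}_j=(f_{j,1},\dots,f_{j,2n_j+5})$. Let $F_\infty=\bigcup_jF_j$, and let $\mathcal{H}$ be the set of all the $f_{j,s}$ and $g_{j,s}$.

\begin{lemma}\label{lem-newpoints}
In Lemma~\ref{lem-cover}, suppose $M$ is some $F_j$ or an extension of $F_\infty$, and that $h_1,\dots,h_r$ are distinct members of $\mathcal{H}$. Then $P_{h_s}(M')=P_{h_s}(M)\cup\{x_s\}$ for each $s$, and $P_h(M')=P_h(M)$ for every other $h\in\mathcal{H}\cap M[X]$.
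\end{lemma}
\begin{proof}
By Lemma~\ref{lem-cover}, it suffices to show that if $h',h\in\mathcal{H}$ and $\Gamma_{h'}\to\Gamma_h$ is a nonconstant morphism over any extension field, then $h'=h$ and the morphism preserves the first coordinate.

If $h'=h$, or both lie in $\tau\mathcal{G}$, the morphism is an isomorphism by the Riemann--Hurwitz formula. The claim follows from the choice of $\mathcal{G}$, and from the fact that six or more algebraically independent points of the line have no M\"obius symmetry.

If $h=f_{j,s}\neq h'$, the coefficients of $h$ are algebraically independent over those of $h'$. This contradicts Lemma~\ref{lem-rigid}.

There remains the case $h'=f_{j,s}$ and $h\in\tau\mathcal{G}$. Write the morphism as $(x,y)\mapsto(u,v)$. Then $du/v=a(x)\,dx/y$ and $u\,du/v=b(x)\,dx/y$, where $a$ and $b$ have degree at most $d_j/2-2$. So $u=b/a$, and $v^2=h(u)$ becomes
\[
a^6\,h(b/a)=f_{j,s}\cdot\Bigl(a\frac{db}{dx}-b\frac{da}{dx}\Bigr)^2\neq0 .
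\]
Thus the $d_j$ roots of $f_{j,s}$ are algebraic over $F$ and the $d_j-2$ coefficients of $a$ and $b$. But these roots are algebraically independent over $F$.
\end{proof}

\begin{lemma}\label{lem-base}
For all $j$, $Q_{\mathbf{g}_j}(F_\infty)=\{p_j\}$ and $Q_{\mathbf{f}_j}(F_\infty)=\emptyset$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem-newpoints} gives $P_{g_{j,s}}(F_\infty)=\{p_j(s)\}$, and hence the first claim. It also gives $P_f(F_\infty)=P_f(F_{j+1})$ for $f=f_{j,1}$. Consider the monomial valuation $v$, trivial on $F_j$, giving value $1$ to the constant coefficient of $f$ and value $3$ to all other coefficients of $p_j$. Each $g_{j,s}(p_j(s))$ has value $0$, since $g_{j,s}(0)\neq0$. So $v$ extends to $F_{j+1}$ with value group $\Z$. Now $v(f(x))$ is $1$ if $v(x)\geq0$, and is $3+d_jv(x)$ if $v(x)<0$. It is always odd, so $P_f(F_{j+1})=\emptyset$.
\end{proof}

\subsection{The construction}
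Let $M\supseteq F_{j+1}$. A tuple $c\in M^{n_j}$ is \emph{$j$-certified in $M$} if
\[
z_0+z_1X+z_2X^2+c_1X^3+\dots+c_{n_j}X^{n_j+2}\in Q_{\mathbf{f}_j}(M)
\]
for some $z_0,z_1,z_2\in M$. For a tuple $a$ in a field $M\supseteq F_j$, let $\langle a\rangle_j$ be the relative algebraic closure of $F_j(a)$ in $M$.

We now decide in advance which tuples should be certified, by a variant of Robinson's forcing. The following notions are defined together by recursion on $j$.

\begin{definition}\label{def-forcing}
Let $M\supseteq F_j$ be a field.
\begin{enumerate}[(1)]
\item $M$ is \emph{$j$-admissible} if
\begin{itemize}
\item $Q_{\mathbf{g}_i}(M)$ is $\{p_i\}$ for $i<j$ and is empty for $i\geq j$, and
\item for $i<j$, every tuple $i$-certified in $M$ is $i$-good in $M$.
\end{itemize}
\item Let $j\geq1$, let $\psi$ be a subformula of $\phi_j$, and let $a$ assign values in $M$ to exactly its free variables. For atomic $\psi$, $M\Vdash_j\psi(a)$ means $M\models\psi(a)$. The clauses for $\neg$ and $\wedge$ are those of ordinary satisfaction. Finally, $M\Vdash_j\exists x\,\chi(a,x)$ means that there are a $j$-admissible regular extension $B$ of $\langle a\rangle_j$, of transcendence degree at most $1$, and $b\in B$ with $B\Vdash_j\chi(a,b)$.
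\item An element $c$ is \emph{$0$-good} if $c\in Z$. For $j\geq1$, a tuple $c$ is \emph{$j$-good in $M$} if $M\Vdash_j\phi_j(c)$.
\end{enumerate}
A field $M\supseteq F_\infty$ is \emph{admissible} if it satisfies (1) with $j=\infty$.
\end{definition}

An $F_j$-embedding with relatively algebraically closed image maps $\langle a\rangle_j$ onto the corresponding field for the image of $a$. So such embeddings preserve and reflect $\Vdash_j$ and $j$-goodness. We refer to this as \emph{invariance}. It implies that the union of a chain of regular extensions of admissible fields is admissible. Also, $F_\infty$ is admissible by Lemma~\ref{lem-base}.

\begin{lemma}\label{lem-steps}
Let $M$ be admissible.
\begin{enumerate}[\normalfont (a)]
\item If $a$ is a tuple from $M$ of length at most $N_j$, then $A=\langle a\rangle_j$ is $j$-admissible.
\item For such $A$, if $B$ is a $j$-admissible regular extension of $A$ with $\trdeg(B/A)\leq1$, then $MB$ is admissible.
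\item If $c$ is $j$-good in $M$, then $c$ is $j$-certified in some admissible regular extension of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $i\geq j$, the $e_i>N_j$ coefficients of $p_i$ are algebraically independent over $F_j$, so $p_i\notin A[X]$. This gives the first condition. The second follows from invariance.

(b) By Lemma~\ref{lem-amalgam}(a), \eqref{eq-majority}, and the regularity of $MB$ over $M$ and $B$, we have $Q_{\mathbf{h}}(MB)=Q_{\mathbf{h}}(M)\cup Q_{\mathbf{h}}(B)$ for every list $\mathbf{h}$ over $A$. This applies to every $\mathbf{g}_i$, giving $Q_{\mathbf{g}_i}(MB)=\{p_i\}$. It also applies to $\mathbf{f}_i$ for $i<j$. For $i\geq j$, the coefficients of each $f_{i,s}$ have transcendence degree at least $d_i+1-N_j>4$ over $A$. So $Q_{\mathbf{f}_i}(MB)=Q_{\mathbf{f}_i}(M)$ by Lemma~\ref{lem-amalgam}(b).

Thus a tuple $i$-certified in $MB$ is either $i$-certified in $M$, or $i<j$ and it is $i$-certified in $B$. It is $i$-good in that field, and so in $MB$ by invariance.

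(c) Let $M'$ be given by Lemma~\ref{lem-cover} for the list $\mathbf{f}_j$, with $e=3$ and $\gamma_s=\sum_lc_ls^{l+2}$. Then $q_0=z_0+z_1X+z_2X^2+\sum_lc_lX^{l+2}$ certifies $c$ in $M'$. By Lemma~\ref{lem-newpoints}, the sets $Q_{\mathbf{g}_i}$, and the sets $Q_{\mathbf{f}_i}$ with $i\neq j$, do not grow. If $q\in Q_{\mathbf{f}_j}(M')$, then each of its $2n_j+5$ values $q(s)$ lies in $M$ or equals $q_0(s)$. One alternative occurs at least $n_j+3$ times, so $q\in Q_{\mathbf{f}_j}(M)$ or $q=q_0$. By invariance, $M'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-coding}]
Start with $F_\infty$. Up to isomorphism there is only a set of instances of Lemma~\ref{lem-steps}(b) and (c) over it, and each remains an instance over any admissible regular extension. Carry them out along a transfinite chain, and repeat this process $\omega$ times. The union $K$ is admissible and has two properties.
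\begin{enumerate}[(A)]
\item For every $j$, every $j$-good tuple in $K$ is $j$-certified in $K$.
\item Let $a$ in $K$ have length at most $N_j$. Then each $j$-admissible regular extension of $\langle a\rangle_j$ of transcendence degree at most $1$ embeds in $K$ over $\langle a\rangle_j$, with relatively algebraically closed image.
\end{enumerate}

We claim that $K\models\psi(a)$ if and only if $K\Vdash_j\psi(a)$, for each subformula $\psi$ of $\phi_j$. We use induction on $\psi$; only the case $\psi=\exists x\,\chi$ needs an argument. Suppose $K\models\chi(a,b)$. The tuple $(a,b)$ has length at most $N_j$, so $B=\langle a,b\rangle_j$ is $j$-admissible by Lemma~\ref{lem-steps}(a). It is regular of transcendence degree at most $1$ over $\langle a\rangle_j$, and $B\Vdash_j\chi(a,b)$ by induction and invariance. So $K\Vdash_j\psi(a)$. Conversely, suppose $B$ and $b$ witness $K\Vdash_j\psi(a)$. By (B) we may take $B$ relatively algebraically closed in $K$. Then $K\Vdash_j\chi(a,b)$ by invariance, and $K\models\chi(a,b)$ by induction.

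By the claim, admissibility, and (A), the $j$-certified tuples of $K$ are exactly the solutions of $\phi_j$ if $j\geq1$, and exactly the elements of $Z$ if $j=0$. Being $j$-certified is an existential condition on $c$ and the coefficients of $p_j$. But $p_j$ is the only member of $Q_{\mathbf{g}_j}(K)$, and membership in this set is an existential $\Lring(\tau)$-condition. So we may quantify existentially over $p_j$. Hence $Z$ is definable, and every $\Lring(\tau)$-formula is equivalent in $K$ to an existential one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
For the first claim, apply Theorem~\ref{thm-coding} with $F=\Q$, $\tau=-1$ and $Z=\Z$. For the second, use this field if $k=\Q$, and otherwise take $F=k(\tau)$ and $Z=\Z$. Name the elements of $k$, and make $K$ an $\E$-field by $\sigma(x)=x\otimes1$. Its theory $T$ is still model complete. By the four squares theorem, the sets $\{0,1,\dots,r\}$ for $r\in\N$ belong to one definable family. No nonzero polynomial of degree at most $r$ vanishes on $\{0,1,\dots,r\}$, so $T$ is not Zariski bounded. By Theorem~\ref{thm-one}, $T_\D$ has no model companion.
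\end{proof}

\begin{remark}
The further constant cannot always be avoided. Suppose $\D$ is local, $k$ is algebraically closed, and $K\supseteq k$ is model complete with constants for $k$ only. Then $k$ is existentially closed in $K$, so it is a model of the inductive theory $\Th(K)$. Thus $K$ is algebraically closed, and the model companion exists.
\end{remark}

\end{document}
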